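\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\nor{|\mspace{-3mu}|\mspace{-3mu}|}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathrm d}}
\def\dv{\operatorname{div}}
\def\mR{{\mathbb R}}\def\mE{{\mathbb E}}\def\mP{{\mathbb P}}\def\mQ{{\mathbb Q}}
\def\mL{{\mathbb L}}\def\mW{{\mathbb W}}\def\mI{{\mathbb I}}\def\mZ{{\mathbb Z}}
\def\cB{{\mathcal B}}\def\cU{{\mathcal U}}\def\cM{{\mathcal M}}
\def\fm{{\mathfrak m}}
\def\1{{\mathbf 1}}
\allowdisplaybreaks

\begin{document}

\title[Averaging principle with supercritical drift]
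{Averaging principle for DDSDE with supercritical drift:\\ the threshold $p=2$ and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We prove an averaging principle for distribution dependent SDEs in $\mR^d$ whose drift oscillates rapidly in time and belongs to $L^p$ in space, for every $p>2$ and every $d$. The known result for $L^p$ drifts needs the subcritical condition $p>d$. The diffusion coefficient may also oscillate and depend on the law. We assume a weighted bound on the density of the averaged solution, a Lipschitz initial density, and that the energy of the oscillating solution does not jump to infinity. For periodic coefficients the error in total variation is $O(\eps^\gamma)$ for every $\gamma<\min\{p/2-1,1/2\}$. The same rate holds pathwise if the noise is additive and the averaged drift is bounded. For $d\ge3$ the exponent of the total variation bound is optimal, and the averaging principle is false when $p<2$.

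\tableofcontents

\section{Introduction}

Let $W$ be a standard Brownian motion in $\mR^d$. This paper concerns the distribution dependent stochastic differential equation (DDSDE)
\begin{align}\label{eq:osc}
\dif X^\eps_t=b\Big(\frac t\eps,X^\eps_t,\mu^\eps_t\Big)\dif t+\sigma\Big(\frac t\eps,X^\eps_t,\mu^\eps_t\Big)\dif W_t,\quad X^\eps_0=\xi,
\end{align}
where $\mu^\eps_t$ is the law of $X^\eps_t$, the vector $b$ and the $d\times d$ matrix $\sigma$ are Borel functions, and $\eps>0$ is small. Put $a:=\frac12\sigma\sigma^*$. If the time averages of $b$ and $a$ have limits $\bar b$ and $\bar a=\frac12\bar\sigma\bar\sigma^*$, one expects $X^\eps$ to be close to a solution of
\begin{align}\label{eq:av}
\dif X_t=\bar b(X_t,\mu_t)\dif t+\bar\sigma(X_t,\mu_t)\dif W_t,\quad X_0=\xi,
\end{align}
where $\mu_t$ is the law of $X_t$. This is the averaging principle. We ask how singular $b$ may be.

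For the solvability of SDEs with drift in $L^\infty_tL^p_x$, scaling places the dividing line at $p=d$. Strong well-posedness for $p>d\vee2$ is due to Krylov and R\"ockner \cite{KR05}; see \cite{XXZZ} for multiplicative noise and \cite{RZ21} for DDSDE. At $p=d$ there are positive results under additional conditions \cite{Kr21,RZ23}, but strong solutions need not exist \cite{LZ26}. In the supercritical range $p<d$, solutions may fail to exist \cite{BFGM}, and uniqueness in law fails even for divergence free drifts and smooth initial laws \cite{LR25}. Positive results in this range usually rest on a condition on $\dv b$. Examples are the existence theorem of \cite{ZZ21} and the weak convergence rates of \cite{Gr24}.

Averaging goes back to Krylov, Bogolyubov and Mitropolsky \cite{BM61}, and for diffusions to Khasminskii \cite{Kh68}. Bounded measurable drifts were treated in \cite{Ve90} and H\"older coefficients in \cite{RSX19}. The work closest to ours is that of Cheng, Hao and R\"ockner \cite{CHR}. For $\sigma=\sigma(x)$ and drifts in a localized $L^{p_0}$ space with $p_0>d\vee2$, they proved
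\begin{align}\label{eq:CHR}
\sup_{t\le T}\|\mu^\eps_t-\mu_t\|_{var}\le C\inf_{h>0}\Big(h^{\frac12-\frac d{2p_0}}+\omega(h/\eps)\Big),
\end{align}
where $\omega$ is the speed at which the time averages converge. They also proved a strong estimate of the same form, and proposed the case $\sigma=\sigma(t,x,\mu)$ for further study. Cheng, Hao and Zhang \cite{CHZ} then treated stable noise with H\"older and distributional drifts; see \cite{XQ26,XZ26} for recent work on slow-fast systems. All averaging rates known to us depend on a subcritical norm of the drift.

The exponent in \eqref{eq:CHR} vanishes at $p_0=d$, which suggests that averaging stops where well-posedness stops. We show that it does not. When the averaged solution has a bounded density, the threshold is $p_0=2$, and neither the threshold nor the rate depends on the dimension $d\ge3$.

Fix $T>0$ and $m>d$. Let $\fm(\dif x):=w(x)\dif x$ be the probability measure with $w(x)$ proportional to $(1+|x|^2)^{-m/2}$, and let $\|\cdot\|_r$ be the norm of $L^r(\fm)$. It is weaker than the localized norm used in \cite{CHR}:
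$$
\|f\|_r\le C\nor f\nor_r,\qquad \nor f\nor_r:=\sup_z\Big(\int_{|x-z|\le1}|f(x)|^r\dif x\Big)^{1/r}.
$$
We write $c:=(a,b)$ and $\bar c:=(\bar a,\bar b)$. For such a pair of functions of $x$, set
$$
\|c\|_{(r)}:=\|a\|_\infty+\|\nabla a\|_r+\|b\|_r .
$$
Our assumptions are the following.

\begin{enumerate}
\item[{\bf(H$_c^1$)}] There are $p_0\in(2,\infty)$ and $\kappa\ge1$ such that for all $t\ge0$ and all probability measures $\mu,\nu$,
$$
\|c(t,\cdot,\mu)\|_{(p_0)}\le\kappa,\qquad \|c(t,\cdot,\mu)-c(t,\cdot,\nu)\|_{(p_0)}\le\kappa\|\mu-\nu\|_{var}.
$$
\item[{\bf(H$_c^2$)}] There is a function $\omega$ with $\omega(S)\to0$ as $S\to\infty$ such that for all $t\ge0$, $S>0$ and $\mu$,
$$
\Big\|\frac1S\int_t^{t+S}\big(c(s,\cdot,\mu)-\bar c(\cdot,\mu)\big)\dif s\Big\|_{(p_0)}\le\omega(S).
$$
\item[{\bf(H$_a$)}] We have $a\ge\kappa^{-1}\mI$, and $|a(t,x,\mu)-a(t,y,\mu)|\le\kappa|x-y|^\beta$ for some $\beta\in(0,1)$.
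\item[{\bf(H$_\rho$)}] Equation \eqref{eq:av} has a weak solution $X$ on $[0,T]$ whose marginals $\mu_t$ have densities $\rho_t\le\kappa w$, and $|\nabla\rho_0|\le\kappa w$.
\end{enumerate}
We refer to these four conditions together as {\bf(H)}. Letting $S\to\infty$ shows that $\bar c$ also satisfies {\bf(H$_c^1$)} and {\bf(H$_a$)}.

Since uniqueness in law can fail \cite{LR25}, we must say which solutions of \eqref{eq:osc} we mean.

\begin{definition}
A weak solution with drift process $(b_s)_{s\le T}$ is \emph{admissible} if its energy $t\mapsto\int_0^t|b_s|^2\dif s$ is almost surely continuous as a map from $[0,T]$ to $[0,\infty]$.
\end{definition}

Thus the energy may blow up, but it may not jump to infinity. Every solution of finite energy is admissible, and in particular every solution with bounded drift. Set
$$
\gamma_0:=\min\Big\{\frac{p_0}2-1,\frac12\Big\}.
$$

\begin{theorem}\label{th:weak}
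Assume {\bf(H)} and let $\gamma\in(0,\gamma_0)$. There is $C=C(d,m,T,p_0,\kappa,\beta,\gamma)$ such that for every $\eps>0$ and every admissible solution of \eqref{eq:osc} with initial law $\mu_0$,
\begin{align}\label{eq:main}
\sup_{t\le T}\|\mu^\eps_t-\mu_t\|_{var}\le C\inf_{h>0}\big(h^\gamma+\omega(h/\eps)\big).
\end{align}
If $c$ is $1$-periodic in time, one may take $\omega(1)=0$ and $h=\eps$, and the bound is $C\eps^\gamma$.
\end{theorem}

\begin{theorem}\label{th:strong}
Assume {\bf(H)}, and let $X^\eps$ be admissible solutions with initial law $\mu_0$.
\begin{enumerate}[(i)]
\item As $\eps\to0$, $X^\eps$ converges in law to $X$ in $C([0,T];\mR^d)$.
\item Suppose that $\sigma=\bar\sigma$ depends only on $x$, and that $X^\eps$ and $X$ are defined on the same stochastic basis with the same $\xi$ and $W$. If pathwise uniqueness holds for \eqref{eq:av} among solutions with marginals $(\mu_t)$, then $\sup_{t\le T}|X^\eps_t-X_t|\to0$ in probability.
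\item Suppose in (ii) that $\sigma=\mI$ and $\bar b$ is bounded. Then for $\gamma\in(0,\gamma_0)$ and $\ell\in(0,1)$,
$$
\mE\Big[1\wedge\sup_{t\le T}|X^\eps_t-X_t|\Big]\le C\inf_{h>0}\big(h^\gamma+\omega(h/\eps)\big)^\ell,
$$
where $C$ depends only on $\ell$, $\sup|\bar b|$ and the parameters in Theorem \ref{th:weak}.
\end{enumerate}
\end{theorem}

The next theorem shows that $\gamma_0$ cannot be increased and that the threshold $2$ cannot be lowered. By a \emph{periodic perturbation} we mean a bounded Borel drift $b(t,x)$ which is $1$-periodic in $t$ and satisfies $\int_0^1b(t,x)\dif t=0$ for all $x$.

\begin{theorem}\label{th:sharp}
Let $T=1$, $\sigma=\mI$, $\rho_0(x)=\prod_i(1-|x_i|)^+$ and $X=\xi+W$.
\begin{enumerate}[(i)]
\item Let $d\ge3$, $2\le p_0<3$ and $\gamma>p_0/2-1$. For every small $\eps$ there is a periodic perturbation with $\sup_t\nor b(t)\nor_{p_0}\le1$ such that
$$
\|\mu^\eps_1-\mu_1\|_{var}\ge\eps^\gamma,\qquad\mE\Big[1\wedge\sup_{t\le1}|X^\eps_t-X_t|\Big]\ge\eps^\gamma.
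$$
\item For $\eps=n^{-2}$ with $n$ a large integer, there is a periodic perturbation with $|b|\le1$ and $\|\mu^\eps_1-\mu_1\|_{var}\ge\eps^{1/2}/20$.
\item Let $d\ge3$ and $1\le p_0<2$. There are a drift $b(t,x)$, bounded on bounded time intervals, and a function $H$ with $\nor H\nor_{p_0}\le1$ such that
$$
|b(t,x)|\le H(x),\qquad\Big|\frac1S\int_t^{t+S}b(s,x)\dif s\Big|\le\frac2SH(x)
$$
for all $t,S,x$, but $X^\eps$ does not converge in law to $X$, and $\|\mu^\eps_1-\mu_1\|_{var}\not\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Condition {\bf(H$_\rho$)} concerns only the averaged equation. Suppose that $\rho_0+|\nabla\rho_0|\le Cw$ and $\sup_\mu\nor\bar b(\cdot,\mu)\nor_q<\infty$ for some $q>d\vee2$. Then the bound on $\rho_t$ follows from the Gaussian heat kernel estimates of \cite{CHXZ}. For $p_0<d$ the condition cannot be dropped: Theorem \ref{th:weak} is false for a deterministic initial point (Remark \ref{rk:dirac}).
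\item If $p_0>d\ge2$, then $\gamma_0$ is larger than the exponent in \eqref{eq:CHR}. On the other hand, \cite{CHR} allows any initial law.
\item We do not claim that \eqref{eq:osc} always has an admissible solution. The estimates are already new for smooth drifts, because their constants involve only the $L^{p_0}$ norm.
\item We do not decide whether convergence holds at $p_0=2$; Theorem \ref{th:sharp}(i) only excludes a uniform algebraic rate there. We also leave open the endpoint $\gamma=\gamma_0$.
\end{enumerate}
\end{remark}

Let us describe the method, for $\sigma=\mI$ and $b=b(t,x)$. Proofs based on Zvonkin's transformation need Krylov estimates for $X^\eps$ that are uniform in $\eps$. For supercritical drifts these are false, since $X^\eps$ can be caught in tiny regions. We therefore never integrate against the law of $X^\eps$. Instead we solve the backward Kolmogorov equation of the \emph{oscillating} system with terminal value $\varphi$, and test its solution $u$ against the \emph{averaged} density:
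\begin{align}\label{eq:idea}
\mE\varphi(X^\eps_t)-\mE\varphi(X_t)=\int_0^t\!\!\int\big(b(s/\eps,x)-\bar b(x)\big)\cdot\nabla u(s,x)\,\rho_s(x)\dif x\dif s.
\end{align}
The maximum principle bounds $u$. By the Gagliardo--Nirenberg inequality \cite{Ni59}, $\|\nabla u\|_p^2$ is then controlled by $\|\nabla^2u\|_{p/2}$. So $b\cdot\nabla u$ is a lower order term in $L^{p/2}$, in any dimension, and maximal regularity applies when $p>2$. This way of absorbing gradient terms is classical for quasilinear equations; see Amann and Crandall \cite{AC78}.

It follows that $\nabla u$ is bounded in $L^p$ and has half a time derivative in $L^{p/2}$. In \eqref{eq:idea} we need the dual exponent $p'$, and for $p\le3$ interpolation gives $p/2-1$ time derivatives in $L^{p'}$. This is the origin of $\gamma_0$. To reach unbounded drifts we kill the process at a small multiple of the rate $|b|^2$, a potential that again lies in $L^{p/2}$. The role of the energy is familiar from Girsanov's theorem \cite[Chapter 7]{LS01} and from the theory of Fokker--Planck equations \cite{Po15}.

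The lower bounds use a lattice of small traps, as in the crushed ice problem \cite{RT75}. Each trap consists of two concentric shells that work like an airlock. It holds a particle although its drift has time average zero at every point.

\begin{example}
Let $\sigma=\mI$, let $\rho_0$ be Lipschitz with compact support, and let
$$
b(t,x,\mu)=b_0(x,\mu)+\cos(2\pi t)\int\phi(x,y)\mu(\dif y),\qquad|\phi(x,y)|\le|x-y|^{-s},
$$
where $b_0$ is bounded and Lipschitz in $\mu$ for the total variation norm. Then $\bar b=b_0$, and {\bf(H)} holds for $0<s<d/2$, whereas \cite{CHR} also requires $s<1$. The weak and strong errors are $O(\eps^\gamma)$ for all $\gamma<\min\{\frac d{2s}-1,\frac12\}$. The constants are uniform over all cutoffs of the kernel.
\end{example}

\begin{example}
The averaged drift may itself be supercritical. Let $\sigma$ and $\rho_0$ be as above, and let $b(t,x)$ be $1$-periodic in $t$, divergence free, supported in a fixed ball and bounded in $L^{p_0}$, where $p_0>2$. Mollify $b$ and compare the density with $Ce^{Ct}\tilde w$, where $\tilde w$ is a smooth modification of $w$ that is constant near the ball. In the limit one obtains solutions of \eqref{eq:osc} and \eqref{eq:av} with densities at most $Cw$, hence with finite energy. Theorems \ref{th:weak} and \ref{th:strong}(i) apply to them.
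\end{example}

\medskip
{\bf Structure of the paper.}

Section \ref{sec:pre} collects facts on weighted spaces and parabolic equations. Section \ref{sec:time} establishes the time regularity of the averaged density and of the backward solution, and estimates the integral in \eqref{eq:idea}. Theorem \ref{th:weak} is proved in Section \ref{sec:tv}, together with a substitute for Krylov's estimate. Theorems \ref{th:strong} and \ref{th:sharp} are proved in Sections \ref{sec:strong} and \ref{sec:sharp}.

\medskip
{\bf Notations.}

We set $\|\mu-\nu\|_{var}:=\sup_A|\mu(A)-\nu(A)|$, $r':=r/(r-1)$ and $a:\nabla^2u:=a_{ij}\p_i\p_ju$, with summation over repeated indices. Time increments are written $\delta_kv(s):=v(s+k)-v(s)$. The relation $A\lesssim B$ means $A\le CB$ with $C$ independent of $\eps$, of $t\in(0,T]$ and of the time steps $h,k$.

\section{Preliminaries}\label{sec:pre}

\subsection{Weighted spaces}
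The weight satisfies $|\nabla^jw|\le C_jw$ and $w(x-y)\le C(1+|y|)^mw(x)$. Hence translation by $y$ has norm at most $C(1+|y|)^m$ on $L^r(\fm)$. The usual estimates for mollifiers and for the heat semigroup therefore hold in $L^r(\fm)$, on bounded ranges of their parameters.

For $t\in(0,T]$ put $\mL^r_q(t):=L^q((0,t);L^r(\fm))$ and $\mL^r(t):=\mL^r_r(t)$. Let $\mW^r(t)$ be the space of $u$ with $u,\p_su,\nabla u,\nabla^2u\in\mL^r(t)$, and let $\mW(t):=\bigcap_{r<\infty}\mW^r(t)$. Smooth functions with compact support in $[0,t]\times\mR^d$ are dense in $\mW^r(t)$.

\begin{lemma}\label{lm:GN}
Let $p>2$. If $|u|\le1$ and $\nabla u,\nabla^2u\in L^r(\fm)$ for all $r<\infty$, then
$$
\|\nabla u\|_p^2\lesssim1+\|\nabla^2u\|_{p/2}.
$$
\end{lemma}

\begin{proof}
We may take $u$ real. Integration by parts and H\"older's inequality give
$$
\|\nabla u\|_p^p=-\int u\,\dv\big(|\nabla u|^{p-2}\nabla u\,w\big)\dif x\lesssim\|\nabla u\|_p^{p-2}\|\nabla^2u\|_{p/2}+\|\nabla u\|_p^{p-1}.
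$$
Divide by $\|\nabla u\|_p^{p-2}$ and use Young's inequality.
\end{proof}

\begin{lemma}\label{lm:incr}
Let $q,r\in[1,\infty)$ and $\p_sv=\dv J+G$ on $(0,t)\times\mR^d$. Then for $0<k<t$,
$$
\|\delta_kv\|_{\mL^r_q(t-k)}\lesssim k^{1/2}\big\||\nabla v|+|J|+|G|\big\|_{\mL^r_q(t)}.
$$
\end{lemma}

\begin{proof}
Let $\tilde v$ be the spatial mollification of $v$ at scale $k^{1/2}$. In the norm of $\mL^r_q$ we have $\|v-\tilde v\|\lesssim k^{1/2}\|\nabla v\|$ and $\|\delta_k\tilde v\|\le k\|\p_s\tilde v\|\lesssim k^{1/2}\|J\|+k\|G\|$.
\end{proof}

\subsection{Parabolic equations}

\begin{lemma}\label{lm:par}
Let $a(s,x)$ be Borel, symmetric, bounded by $\kappa$ and satisfy {\bf(H$_a$)}. Let $1<r\le q<\infty$.
\begin{enumerate}[(i)]
\item If $v\in\mW^r(t)$ and $v(t)=0$, then $\|v\|_{\mW^r(t)}\lesssim\|\p_sv+a:\nabla^2v\|_{\mL^r(t)}$.
\item If $v,\nabla v,J,G\in\mL^r_q(t)$, $v(0)=0$ and $\p_sv=\dv(a\nabla v+J)+G$, then
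$\|\nabla v\|_{\mL^r_q(t)}\lesssim\|J\|_{\mL^r_q(t)}+\|G\|_{\mL^r_q(t)}$.
\item Let $b,F,V$ be bounded and Borel, with $V$ complex and $\operatorname{Re}V\ge0$, and let $\varphi\in C_b^\infty$. Then
\begin{align}\label{eq:back}
\p_su+a:\nabla^2u+b\cdot\nabla u-Vu+F=0,\quad u(t)=\varphi,
\end{align}
has a unique solution in $\mW(t)$, and it is given by the Feynman--Kac formula. In particular, $|u|\le\|\varphi\|_\infty$ if $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
With Lebesgue measure in place of $\fm$, estimates (i) and (ii) are Krylov's theorems for coefficients that are measurable in time and VMO in space \cite{Kr07a,Kr07b}. Those theorems allow bounded lower order coefficients and also give unique solvability. We apply them to $w^{1/r}v$, which solves an equation with the same principal part and bounded lower order coefficients.

For (iii), subtract $\varphi$ and treat $Vu$ by Picard iteration. The spaces $\mW^r(t)$ decrease in $r$, so the solution does not depend on $r$. By Sobolev embedding it is continuous and grows at most polynomially. The It\^o--Krylov formula then gives the representation.
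\end{proof}

\section{Time regularity for supercritical drifts}\label{sec:time}

In Sections \ref{sec:time}--\ref{sec:strong} we assume {\bf(H)} and fix $\gamma\in(0,\gamma_0)$. Choose $p\in(2,3)$ with $p\le p_0$ and
$$
\eta:=\frac p2-1-\gamma>0.
$$
Since $\fm$ is a probability measure, {\bf(H)} holds with $p$ in place of $p_0$. Since $(p-1)(p-2)<2$, we can fix $\alpha\in(0,1)$ with
\begin{align}\label{eq:alpha}
1-\frac2p<\alpha<\min\Big\{1-\frac2p+\eta,\ \frac2{p(p-1)}\Big\}.
\end{align}
The coefficients along the two solutions are denoted by
$$
c^\eps(s)=(a^\eps,b^\eps)(s):=c(s/\eps,\cdot,\mu^\eps_s),\qquad c^0(s)=(a^0,b^0)(s):=\bar c(\cdot,\mu_s),
$$
and $L^\eps:=a^\eps:\nabla^2+b^\eps\cdot\nabla$ for $\eps\ge0$. Finally, $f_s:=\rho_s/w$, so that $0\le f\le\kappa$.

\subsection{The density of the averaged equation}

\begin{lemma}\label{lm:f}
For all $q\in[1,\infty)$ and $0<k<T$,
\begin{align}\label{eq:f}
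\|\nabla f\|_{\mL^p_q(T)}\le C_q,\qquad\|\delta_kf\|_{\mL^p_q(T-k)}\le C_qk^{1/2}.
\end{align}
Moreover, $\|\mu_s-\mu_{s'}\|_{var}\lesssim|s-s'|^\gamma$ for $s,s'\in[0,T]$.
\end{lemma}

\begin{proof}
Dividing the Fokker--Planck equation for $\rho$ by $w$, we get
$$
\p_sf=\p_i\p_j(a^0_{ij}f)+\dv J+G,\qquad|J|+|G|\lesssim1+|b^0|.
$$
Let $\phi_n$ be a mollifier at scale $1/n$ and $f^n:=f*\phi_n$. Then
$$
\p_sf^n=\dv\big(a^0\nabla f^n+R^n+J*\phi_n\big)+G*\phi_n,
$$
where
$$
R^n_i(s,x):=\int\p_j\phi_n(y)\big(a^0_{ij}(s,x-y)-a^0_{ij}(s,x)\big)f_s(x-y)\dif y.
$$
As $f$ is bounded, $\|R^n(s)\|_p\lesssim\|\nabla a^0(s)\|_p\lesssim1$. By {\bf(H$_\rho$)}, $|\nabla f^n_0|\lesssim1$. For $q\ge p$, apply Lemma \ref{lm:par}(ii) to $f^n-f^n_0$ and let $n\to\infty$. This gives the first bound in \eqref{eq:f}. Consequently $\p_j(a^0_{ij}f)$ is bounded in $\mL^p_q(T)$, and Lemma \ref{lm:incr} gives the second.

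The second bound places $f$ in the Besov space $B^{1/2}_{q,\infty}((0,T);L^p(\fm))$. For large $q$ this space embeds into $C^\gamma([0,T];L^p(\fm))$. Since $s\mapsto\mu_s$ is weakly continuous, the continuous version agrees with $f_s$ for every $s$. This proves the last claim.
\end{proof}

\subsection{The backward equation}
Fix $t\in(0,T]$ and put $\zeta(s):=t-s$. Let $\cU_N(t)$ be the set of complex functions $u\in\mW(t)$ such that
$$
|u|\le1,\qquad\|\zeta^\alpha u\|_{\mW^{p/2}(t)}+\|\zeta^{\alpha/2}\nabla u\|_{\mL^p(t)}\le N.
$$

\begin{lemma}\label{lm:u}
In Lemma \ref{lm:par}(iii), let $F=0$, $|\varphi|\le1$ and $\|b\|_{\mL^p(t)}+\|V\|_{\mL^{p/2}(t)}\le K$. Then $u\in\cU_N(t)$, where $N$ depends only on $K,d,m,T,p,\kappa,\beta,\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:alpha}, $\zeta^{\alpha-1}\in L^{p/2}(0,t)$. So $v:=\zeta^\alpha u$ lies in $\mW^{p/2}(t)$, vanishes at time $t$ and satisfies
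$$
\p_sv+a:\nabla^2v=-\alpha\zeta^{\alpha-1}u-\zeta^\alpha b\cdot\nabla u+\zeta^\alpha Vu.
$$
Since $|u|\le1$, Lemma \ref{lm:par}(i) gives $\|v\|_{\mW^{p/2}(t)}\lesssim1+\|\zeta^{\alpha/2}\nabla u\|_{\mL^p(t)}$. Lemma \ref{lm:GN}, applied at each time, gives $\|\zeta^{\alpha/2}\nabla u\|_{\mL^p(t)}^2\lesssim1+\|v\|_{\mW^{p/2}(t)}$. Both quantities are finite, so the two inequalities bound them.
\end{proof}

\subsection{The fluctuation estimate}
For a pair $\mathsf c=(\mathsf a,\mathsf b)$ and functions $v,\psi$ on $\mR^d$, put
$$
\cB(\mathsf c;v,\psi):=\int(\mathsf a:\nabla^2v+\mathsf b\cdot\nabla v)\,\psi\,\dif\fm.
$$
H\"older's inequality, used with and without an integration by parts, gives
\begin{align}
|\cB(\mathsf c;v,\psi)|&\lesssim\|\mathsf c\|_{(p)}\|\nabla v\|_{p'}\big(\|\psi\|_\infty+\|\nabla\psi\|_p\big),\label{eq:B1}\\
|\cB(\mathsf c;v,\psi)|&\lesssim\|\mathsf c\|_{(p)}\big(\|\nabla^2v\|_{p/2}+\|\nabla v\|_p\big)\|\psi\|_{p/(p-2)}.\label{eq:B2}
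\end{align}
Set $g:=c^\eps-c^0$, so that $\|g(s)\|_{(p)}\le2\kappa$. For $h>0$ define
$$
g_h(s):=\frac1h\int_s^{s+h}g(r)\dif r,\qquad
\Theta(t,h):=h^\gamma+\Big(\int_0^{(t-h)^+}\|g_h(s)\|_{(p)}^{1/\gamma}\dif s\Big)^\gamma.
$$

\begin{lemma}\label{lm:fluct}
For all $u\in\cU_N(t)$ and $h>0$,
$$
\Big|\int_0^t\cB\big(g(s);u(s),f_s\big)\dif s\Big|\le C_N\Theta(t,h).
$$
\end{lemma}

\begin{proof}
Write $\Lambda_s(\mathsf c):=\cB(\mathsf c;u(s),f_s)$ and $D(s):=1+\|\nabla f_s\|_p$. By \eqref{eq:f}, $D$ is bounded in $L^q(0,T)$ for every $q<\infty$. Step 1 bounds $\Lambda_s$, Step 2 bounds its increments, and Step 3 averages in time.

{\bf(Step 1)} Since $p'<p$, \eqref{eq:B1} gives
$$
|\Lambda_s(\mathsf c)|\lesssim\lambda(s)\|\mathsf c\|_{(p)},\qquad\lambda(s):=\|\nabla u(s)\|_pD(s).
$$
The function $\lambda$ is the product of $\zeta^{-\alpha/2}$, of $D$, and of a function bounded in $L^p(0,t)$. By \eqref{eq:alpha}, $\frac\alpha2+\frac1p<\frac12+\frac\eta2<1-\gamma$. H\"older's inequality therefore yields
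\begin{align}\label{eq:lam}
\|\lambda\|_{L^{1/(1-\gamma)}(0,t)}\lesssim1,\qquad\int_I\lambda(s)\dif s\lesssim|I|^\gamma\quad\text{for every interval }I\subset(0,t).
\end{align}
This proves the lemma when $h\ge t$.

{\bf(Step 2)} Let $0<k<t$. We claim that there is a function $\lambda_k$ with
\begin{align}\label{eq:lamk}
|\Lambda_{s+k}(\mathsf c)-\Lambda_s(\mathsf c)|\lesssim\lambda_k(s)\|\mathsf c\|_{(p)},\qquad\int_0^{t-k}\lambda_k(s)\dif s\lesssim k^\gamma.
\end{align}
For $s\ge t-2k$ take $\lambda_k(s):=\lambda(s)+\lambda(s+k)$ and use \eqref{eq:lam}. For $s<t-2k$ write
$$
\Lambda_{s+k}(\mathsf c)-\Lambda_s(\mathsf c)=\cB(\mathsf c;\delta_ku(s),f_{s+k})+\cB(\mathsf c;u(s),\delta_kf_s).
$$
By \eqref{eq:B1} and \eqref{eq:B2}, we may take $\lambda_k:=\lambda_k^{(1)}+\lambda_k^{(2)}$ there, with
\begin{align*}
\lambda_k^{(1)}(s)&:=\|\delta_k\nabla u(s)\|_{p'}D(s+k),\\
\lambda_k^{(2)}(s)&:=\big(\|\nabla^2u(s)\|_{p/2}+\|\nabla u(s)\|_p\big)\|\delta_kf_s\|_{p/(p-2)}.
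\end{align*}
On $(0,t-2k)$ we have $k\le\zeta(s+k)\le\zeta(s)\le2\zeta(s+k)$. With $v:=\zeta^\alpha u$, it follows that
$$
\zeta^\alpha(s)|\delta_k\nabla u(s)|\le|\delta_k\nabla v(s)|+k^{1/2}\big(\zeta^{\alpha-1/2}|\nabla u|\big)(s+k).
$$
Apply Lemma \ref{lm:incr} to the components of $\nabla v$ for the first term. For the second, note that
$$
\|\zeta^{\alpha-1/2}\nabla u\|_{\mL^{p/2}(t)}\le\|\zeta^{(\alpha-1)/2}\|_{L^p(0,t)}\|\zeta^{\alpha/2}\nabla u\|_{\mL^p(t)}\lesssim1.
$$
Together with the definition of $\cU_N(t)$, this gives
$$
\|\zeta^\alpha\delta_k\nabla u\|_{\mL^{p/2}(t-2k)}\lesssim k^{1/2},\qquad\|\zeta^{\alpha/2}\delta_k\nabla u\|_{\mL^p(t-2k)}\lesssim1.
$$
We interpolate these bounds with the weights $p-2$ and $3-p$. Since $(p-2)\frac2p+(3-p)\frac1p=\frac1{p'}$, we get
$$
\|\zeta^{\alpha(p-1)/2}\delta_k\nabla u\|_{\mL^{p'}(t-2k)}\lesssim k^{p/2-1}.
$$
By \eqref{eq:alpha}, $\alpha p(p-1)/2<1$, so $\zeta^{-\alpha(p-1)/2}D(\cdot+k)$ is bounded in $L^p(0,t-2k)$. Hence $\int_0^{t-2k}\lambda_k^{(1)}\lesssim k^{p/2-1}\lesssim k^\gamma$.

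Next, $f$ is bounded and $p<3$, so $\|\delta_kf_s\|_{p/(p-2)}\lesssim\|\delta_kf_s\|_p^{p-2}$. By \eqref{eq:f}, this function of $s$ is $O(k^{p/2-1})$ in every $L^q$, $q<\infty$. The other factor in $\lambda_k^{(2)}$ is the product of $\zeta^{-\alpha}\le k^{-\eta}\zeta^{\eta-\alpha}$ and a function bounded in $L^{p/2}(0,t)$. Since $\frac2p+(\alpha-\eta)^+<1$, H\"older's inequality gives $\int_0^{t-2k}\lambda_k^{(2)}\lesssim k^{p/2-1-\eta}=k^\gamma$. This proves \eqref{eq:lamk}.

{\bf(Step 3)} Let $0<k<h<t$. By \eqref{eq:lam} and then \eqref{eq:lamk},
\begin{align*}
\int_0^t\Lambda_s(g(s))\dif s&=\int_0^{t-h}\Lambda_{s+k}(g(s+k))\dif s+O(h^\gamma)\\
&=\int_0^{t-h}\Lambda_s(g(s+k))\dif s+O(h^\gamma).
\end{align*}
Averaging over $k\in(0,h)$ turns the last integral into $\int_0^{t-h}\Lambda_s(g_h(s))\dif s$. H\"older's inequality and \eqref{eq:lam} finish the proof.
\end{proof}

\section{The rate in total variation}\label{sec:tv}

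Fix $\eps\ge0$. Let $\mQ$ be the law on $C([0,T];\mR^d)$ of the diffusion with generator $a^\eps:\nabla^2$ and initial law $\mu_0$, and let $\mathsf x$ be the coordinate process. The martingale problem for this generator is well posed \cite[Chapter 7]{SV79}.

For bounded $F\ge0$, let $u$ solve \eqref{eq:back} with $t=T$, $a=a^\eps$ and $b,V,\varphi$ equal to zero. Then
\begin{align}\label{eq:KQ}
\mE_\mQ\int_0^TF(s,\mathsf x_s)\dif s=\int u(0)\dif\mu_0\le\kappa\|\p_su\|_{\mL^1(T)}\lesssim\|F\|_{\mL^{p/2}(T)}.
\end{align}
The resulting bound extends to all $F\ge0$ by monotone convergence. Put $e:=b^\eps\cdot(2a^\eps)^{-1}b^\eps$, which is comparable to $|b^\eps|^2$, and
$$
A_t:=\int_0^te(s,\mathsf x_s)\dif s,\qquad
Z_t:=\exp\Big(\int_0^t\big((2a^\eps)^{-1}b^\eps\big)(s,\mathsf x_s)\cdot\dif\mathsf x_s-\frac12A_t\Big).
$$
By \eqref{eq:KQ}, $A_T<\infty$ $\mQ$-a.s. So $Z$ is well defined, and $\mE_\mQ Z_t\le1$. The next lemma is a standard form of Girsanov's theorem. We recall the proof to show where admissibility enters.

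\begin{lemma}\label{lm:gir}
Let $Y$ be an admissible weak solution of the SDE with generator $L^\eps$ and initial law $\mu_0$. For every bounded Borel functional $G$ of the path on $[0,t]$,
$$
\mE\big[G(Y);A_t(Y)<\infty\big]=\mE_\mQ[Z_tG].
$$
\end{lemma}

\begin{proof}
Let $\tau_n:=T\wedge\inf\{s:A_s(Y)\ge n\}$. By Novikov's criterion, there is an equivalent measure $\mP'$ under which $Y$ has no drift on $[0,\tau_n]$. On an extension of the probability space, continue $Y$ after $\tau_n$ by the driftless diffusion. The resulting process $Y'$ has law $\mQ$ under $\mP'$.

If $A_t(Y)\ge n$, admissibility gives $\tau_n\le t$ and $A_{\tau_n}(Y)=n$, so $A_t(Y')\ge n$. Otherwise $Y=Y'$ on $[0,t]$, and the density of $\mP$ with respect to $\mP'$ at time $t$ is $Z_t(Y')$. Therefore $\mE[G(Y);A_t(Y)<n]=\mE_\mQ[Z_tG;A_t<n]$. Let $n\to\infty$.
\end{proof}

From now on $\eps>0$, and under $\mP$ the symbols $A_t$ and $\tau_n$ refer to $X^\eps$.

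\begin{proposition}\label{pr:key}
For every $K\ge0$ there are constants $N$ and $C$ with the following property. Let $t\in(0,T]$, $h>0$ and $\varphi\in C_b^\infty$ with $|\varphi|\le1$. Let $V$ be a complex Borel function with $\operatorname{Re}V\ge0$ and $\|V\|_{\mL^{p/2}(t)}\le K$. Then
\begin{multline}\label{eq:key}
\Big|\mE\Big[\exp\Big(-\int_0^tV(s,X^\eps_s)\dif s\Big)\varphi(X^\eps_t);A_t<\infty\Big]-\mu_t(\varphi)\Big|\\
\le C\Theta(t,h)+\sup_{u\in\cU_N(t)}\Big|\int_0^t\!\!\int Vuf\,\dif\fm\,\dif s\Big|.
\end{multline}
\end{proposition}

\begin{proof}
By \eqref{eq:KQ} and Lemma \ref{lm:gir}, the integral of $V$ converges absolutely a.s.\ on $\{A_t<\infty\}$.

Let $b_n:=b^\eps\1_{|b^\eps|\le n}$ and $V_n:=V\1_{|V|\le n}$. Define $e_n,A^n,Z^n$ as above with $b_n$ in place of $b^\eps$. Fix $\delta\in(0,1)$, and let $u\in\mW(t)$ solve
$$
\p_su+a^\eps:\nabla^2u+b_n\cdot\nabla u-(V_n+\delta e_n)u=0,\quad u(t)=\varphi.
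$$
Since $\|e_n\|_{\mL^{p/2}(t)}\lesssim1$, Lemma \ref{lm:u} gives $u\in\cU_N(t)$ with $N$ independent of $n$ and $\delta$. By the Feynman--Kac formula and Girsanov's theorem,
\begin{align}\label{eq:FK}
\int u(0)\dif\mu_0=\mE_\mQ\Big[Z^n_t\exp\Big(-\delta A^n_t-\int_0^tV_n(s,\mathsf x_s)\dif s\Big)\varphi(\mathsf x_t)\Big].
\end{align}

As $f$ is bounded and $b^0\in\mL^2(t)$, the weak form of the Fokker--Planck equation for $(\mu_s)$ extends by density to test functions in $\mW^2(t)$. Thus
\begin{align*}
\mu_t(\varphi)-\int u(0)\dif\mu_0&=\int_0^t\!\!\int(\p_su+L^0u)f\,\dif\fm\,\dif s\\
&=-\int_0^t\cB\big(g(s);u(s),f_s\big)\dif s+\int_0^t\!\!\int Vuf\,\dif\fm\,\dif s\\
&\quad+\int_0^t\!\!\int\Big((b^\eps-b_n)\cdot\nabla u+(V_n-V)u+\delta e_nu\Big)f\,\dif\fm\,\dif s.
\end{align*}
The first term is controlled by Lemma \ref{lm:fluct}. We have $\sup_s\|b^\eps(s)-b_n(s)\|_{p'}\to0$ because $p'<p$. Also $\int_0^t\|\nabla u(s)\|_p\dif s\lesssim1$ by \eqref{eq:lam}, and $V_n\to V$ in $\mL^1(t)$. So the last term is at most $C\delta+o(1)$ in absolute value as $n\to\infty$.

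The integrand in \eqref{eq:FK} converges in $\mQ$-probability as $n\to\infty$. Write $Z^n=\exp(M^n-\frac12A^n)$, where $\langle M^n\rangle=A^n$. Then
$$
\big(Z^n_t\exp(-\delta A^n_t)\big)^{1+2\delta}=\exp\Big((1+2\delta)M^n_t-\frac12(1+2\delta)^2A^n_t\Big)
$$
has expectation one. Hence the integrands are uniformly integrable, and we may let $n\to\infty$ in \eqref{eq:FK}. Finally, let $\delta\to0$ by dominated convergence and apply Lemma \ref{lm:gir}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weak}]
Fix $h>0$ and put
$$
\theta:=h^\gamma+\omega(h/\eps),\qquad\Delta(t):=\|\mu^\eps_t-\mu_t\|_{var}.
$$
With $V=0$ and $\varphi=1$, \eqref{eq:key} gives $\mP(A_t=\infty)\lesssim\Theta(t,h)$. With $V=0$ and general $\varphi$, it then gives $\Delta(t)\lesssim\Theta(t,h)$.

For $r\in[s,s+h]\subset[0,T]$, {\bf(H$_c^1$)} and Lemma \ref{lm:f} show that
$$
\big\|g(r)-\big(c(r/\eps,\cdot,\mu_s)-\bar c(\cdot,\mu_s)\big)\big\|_{(p)}\lesssim\Delta(r)+h^\gamma.
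$$
Averaging in $r$ and using {\bf(H$_c^2$)}, we obtain
\begin{align}\label{eq:gh}
\|g_h(s)\|_{(p)}\lesssim\theta+\frac1h\int_s^{s+h}\Delta(r)\dif r.
\end{align}
By Jensen's inequality,
$$
\Delta(t)^{1/\gamma}\lesssim\Theta(t,h)^{1/\gamma}\lesssim\theta^{1/\gamma}+\int_0^t\Delta(r)^{1/\gamma}\dif r.
$$
Since $\Delta\le1$, Gronwall's lemma gives $\Delta\lesssim\theta$ on $[0,T]$.
\end{proof}

The proof also shows that
\begin{align}\label{eq:extra}
\sup_{s\le T-h}\|g_h(s)\|_{(p)}+\sup_{t\le T}\Theta(t,h)+\mP(A_T=\infty)\lesssim\theta.
\end{align}
Part (i) below takes the place of Krylov's estimate. The additive term $\theta$ allows for paths that get trapped.

\begin{corollary}\label{co:K}
\begin{enumerate}[(i)]
\item For every Borel function $F\ge0$,
\begin{align}\label{eq:K}
\mE\Big[1\wedge\int_0^TF(s,X^\eps_s)\dif s\Big]\lesssim\theta+\|F\|_{\mL^{p/2}(T)}.
\end{align}
\item Let $G^\eps$ be real functions that converge weakly to zero in $\mL^{p/2}(T)$ along a sequence $\eps\to0$. Then $\1_{A_T<\infty}\int_0^tG^\eps(s,X^\eps_s)\dif s\to0$ in probability for each $t\le T$.
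\end{enumerate}
\end{corollary}

\begin{proof}
(i) We may assume $\|F\|_{\mL^{p/2}(T)}\le1$. Use \eqref{eq:key} with $V=F$ and $\varphi=1$, together with \eqref{eq:extra} and $1\wedge x\le2(1-\exp(-x))$.

(ii) Take $h=\eps^{1/2}$, so that $\theta\to0$. Use \eqref{eq:key} with $\varphi=1$ and $V=iyG^\eps$, $y\in\mR$. By Rellich's theorem, $\cU_N(t)$ is relatively compact in $L^1_{loc}((0,t)\times\mR^d)$. Since $|u|\le1$, the set $\{uf:u\in\cU_N(t)\}$ is relatively compact in $\mL^{p/(p-2)}(t)$. So the supremum in \eqref{eq:key} tends to zero, and the characteristic functions of the integrals tend to one.
\end{proof}

\section{Proof of Theorem \ref{th:strong}}\label{sec:strong}

We use the following elementary bound for a continuous local martingale $M$ with $M_0=0$. It is obtained by stopping when $\langle M\rangle$ reaches $\delta^2$:
\begin{align}\label{eq:Leng}
\mP\Big(\sup_{t\le T}|M_t|\ge\delta\Big)\le2\mE\big[1\wedge\delta^{-2}\langle M\rangle_T\big].
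\end{align}

\begin{proof}[Proof of (i) and (ii)]
Fix a sequence $\eps\to0$ and take $h=\eps^{1/2}$, so that $\theta\to0$. The components of $g=c^\eps-c^0$ are bounded in $\mL^p(T)$, and by \eqref{eq:extra} they converge weakly to zero. By \eqref{eq:K}, $\mP(A_T\ge R)\lesssim\theta+1/R$. On $\{A_T<R\}$ the drift part of $X^\eps$ has $\frac12$-H\"older norm $O(R^{1/2})$. Since $\sigma$ is bounded, the laws of $X^\eps$ are tight. Let $X^0$ be a limit in law along a subsequence. By Theorem \ref{th:weak}, its marginals are $\mu_t$.

For $\phi\in C_c^\infty$ and $\eps\ge0$ put
$$
M^\eps_t:=\phi(X^\eps_t)-\phi(X^\eps_0)-\int_0^tL^\eps\phi(s,X^\eps_s)\dif s.
$$
For $\eps>0$ these are martingales, bounded in $L^2$. By Corollary \ref{co:K}(ii), replacing $L^\eps\phi$ by $L^0\phi$ changes $M^\eps_t$ by a term that tends to zero in probability. Now replace $L^0\phi$ by a bounded continuous function within distance $\delta$ of it in $\mL^{p/2}(T)$. By \eqref{eq:K}, the resulting error $E$ satisfies $\mE[1\wedge|E|]\lesssim\theta+\delta$. For $X^0$ the corresponding bound is $C\delta$, because $f\le\kappa$.

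Hence $(X^\eps,M^\eps_s,M^\eps_t)$ converges in law to $(X^0,M^0_s,M^0_t)$, and $M^0$ is a martingale by uniform integrability. So $X^0$ and $X$ both solve the SDE with generator $L^0$. Both have finite energy, since their marginals are at most $\kappa\fm$. By Lemma \ref{lm:gir} with $\eps=0$, they have the same law. This proves (i).

For (ii) we follow the argument of Gy\"ongy and Krylov \cite{GK96}. Let $(X^0,X',W')$ be a subsequential limit in law of $(X^\eps,X,W)$. Then $X^0_0=X'_0$, and $W'$ is a Brownian motion for the filtration generated by the triple. By Corollary \ref{co:K}(ii), for each $t$,
$$
X^\eps_t-\xi-\int_0^tb^0(s,X^\eps_s)\dif s-\int_0^t\sigma(X^\eps_s)\dif W_s\to0\quad\text{in probability}.
$$
Approximate $b^0$ and $\sigma$ in $\mL^p(T)$ by smooth compactly supported functions. The errors are controlled as above by \eqref{eq:K} and \eqref{eq:Leng}. For smooth coefficients both integrals pass to the limit, by approximation with Riemann sums. The same applies to $X$. Thus $X^0$ and $X'$ solve \eqref{eq:av} with the noise $W'$ and have marginals $\mu_t$. Pathwise uniqueness gives $X^0=X'$, which proves (ii).
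\end{proof}

In the rest of the section $\sigma=\mI$ and $\bar b$ is bounded, and we identify $g$ with $b^\eps-b^0$. We may assume $\theta\le\frac12$, and hence $h\le1$.

Up to time $\tau_n$, the process $X^\eps$ is a Brownian motion with initial law $\mu_0\le\kappa\fm$ under an equivalent measure. By approximation, It\^o's formula therefore holds on $[0,\tau_n]$ for functions in $\mW^2(T)$, almost surely at each fixed time. All stochastic calculus below is done on $[0,\tau_n]$. We then let $n\to\infty$ and discard $\{A_T=\infty\}$, whose probability is $O(\theta)$.

\begin{lemma}\label{lm:osc}
Let $F:[0,T]\times\mR^d\to\mR^d$ be bounded, Borel and $\gamma$-H\"older continuous in time, uniformly in space. Put $I^F_t:=\int_0^t(g\cdot F)(s,X^\eps_s)\dif s$. Then for $\delta\in(0,1]$,
$$
\mP\Big(\sup_{t\le T}|I^F_t|\ge\delta\Big)\le C_F\frac\theta\delta.
$$
\end{lemma}

\begin{proof}
We may assume $\delta\ge\theta$. On each interval $[jh,(j+1)h)\subset[0,T]$, let $G_2$ be the time average of $g\cdot F$, and set $G_2:=0$ on what remains of $[0,T]$. By \eqref{eq:extra}, $\|G_2(s)\|_p\lesssim\theta$. The function $G_1:=g\cdot F-G_2$ satisfies
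$$
\|G_1(s)\|_p\lesssim1,\qquad\Big\|\int_s^TG_1(r)\dif r\Big\|_p\lesssim h.
$$
Let $P_r$ be the Brownian semigroup and $\Psi(s):=\int_s^TP_{r-s}G_1(r)\dif r$. Then $\Psi\in\mW^p(T)$ and $\p_s\Psi+\frac12\Delta\Psi=-G_1$. On $L^p(\fm)$ we have $\|\nabla^jP_r\|\lesssim r^{-j/2}$ and $\|\p_r\nabla^jP_r\|\lesssim r^{-1-j/2}$. Estimate the integral directly for $r<s+h$, and integrate by parts in $r$ for $r>s+h$. Since $\gamma<\frac12$, this gives
\begin{align}\label{eq:Psi}
\|\Psi(s)\|_p\lesssim h(1+|\log h|)\lesssim\theta^2,\qquad\|\nabla\Psi(s)\|_p\lesssim h^{1/2}\le\theta.
\end{align}

In what follows all integrands are evaluated at $(s,X^\eps_s)$. By It\^o's formula, $J_t:=\int_0^tG_1\dif s$ satisfies $J_t=R_t-\Psi(t,X^\eps_t)$ for almost every $t$, where
$$
R_t:=\Psi(0,\xi)+\int_0^tb^\eps\cdot\nabla\Psi\,\dif s+\int_0^t\nabla\Psi\cdot\dif W_s.
$$
Let $R^*:=\sup_{t\le T}|R_t|$. Since $J$ is absolutely continuous and $J_0=0$,
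$$
\big((|J_t|-R^*)^+\big)^2\le2\int_0^t(|J_s|-R^*)^+|G_1|\dif s\le2\int_0^T|\Psi||G_1|\dif s.
$$
Therefore
$$
\sup_{t\le T}|I^F_t|\le\int_0^T|G_2|\dif s+R^*+\Big(2\int_0^T|\Psi||G_1|\dif s\Big)^{1/2}.
$$
By \eqref{eq:Psi}, we have $\mE|\Psi(0,\xi)|\lesssim\theta$, and the function
$$
\delta^{-1}\big(|G_2|+|b^\eps||\nabla\Psi|\big)+\delta^{-2}\big(|\nabla\Psi|^2+|\Psi||G_1|\big)
$$
has norm $O(\theta/\delta)$ in $\mL^{p/2}(T)$. The lemma now follows from \eqref{eq:K} and \eqref{eq:Leng}.
\end{proof}

\begin{proof}[Proof of (iii)]
We use Zvonkin's transformation for the averaged equation, as in \cite{CHR}. Since $b^0$ is bounded, for large $\lambda$ the equation
$$
\p_sU+L^0U-\lambda U+b^0=0,\quad U(T)=0,
$$
has a solution with $|\nabla U|\le\frac12$ whose derivatives $\p_sU$ and $\nabla^2U$ are uniformly locally in $L^r$ in space-time for every $r<\infty$ \cite[Theorem 3.2]{XXZZ}. By parabolic Sobolev embedding, $\nabla U$ is $\gamma$-H\"older continuous in time.

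Let $\cM$ be the local Hardy--Littlewood maximal operator and $\chi:=(1+\cM|\nabla^2U|)^2$. By \cite[Lemma 2.1]{XXZZ}, $\chi$ is uniformly locally in every $L^r$, and
\begin{align}\label{eq:max}
|\nabla U(s,x)-\nabla U(s,y)|^2\lesssim|x-y|^2\big(\chi(s,x)+\chi(s,y)\big).
\end{align}
Put $\Gamma_t:=\int_0^t(\chi(s,X^\eps_s)+\chi(s,X_s))\dif s$.

{\bf(Step 1)} We show that for all $N,R>0$,
\begin{align}\label{eq:Gam}
\mP(\Gamma_T\ge R)\le C_N\big(\exp(-NR)+\theta\big).
\end{align}
Let $v$ be the Feynman--Kac solution of $\p_sv+L^0v+2N\chi v=0$, $v(T)=1$. Khasminskii's estimate for the bounded drift $b^0$ gives $1\le v\le C_N$. Hence $v$ has the same Sobolev regularity as $U$, and $F:=\nabla v/v$ satisfies the assumptions of Lemma \ref{lm:osc}. By It\^o's formula,
$$
v(t,X^\eps_t)\exp\Big(2N\int_0^t\chi(s,X^\eps_s)\dif s-I^F_t\Big)
$$
is a nonnegative local martingale on $[0,\tau_n]$. By Markov's inequality,
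$$
\mP\Big(\int_0^T\chi(s,X^\eps_s)\dif s\ge\frac R2\Big)\le C_N\exp(-NR)+\mP(I^F_T\ge1)+\mP(A_T=\infty).
$$
The last two terms are at most $C_N\theta$. The same argument applies to $X$, without these terms. This proves \eqref{eq:Gam}.

{\bf(Step 2)} Let $\Phi(s,x):=x+U(s,x)$ and
$$
I_t:=\int_0^t(g\cdot\nabla\Phi)(s,X^\eps_s)\dif s,\qquad E_t:=\Phi(t,X^\eps_t)-\Phi(t,X_t)-I_t.
$$
Then $E_0=0$ and
$$
\dif E_t=\lambda\big(U(t,X^\eps_t)-U(t,X_t)\big)\dif t+\big(\nabla U(t,X^\eps_t)-\nabla U(t,X_t)\big)\dif W_t.
$$
Fix $\delta\in(0,1]$ and $q\ge2$. Until $|I|$ reaches $\delta$, we have $|X^\eps_t-X_t|\le2(|E_t|+\delta)$. By \eqref{eq:max} and It\^o's formula, there is $C_q$ such that $(\delta^2+|E_t|^2)^{q/2}\exp(-C_q\Gamma_t)$ is a local supermartingale up to that time. Its maximal inequality, \eqref{eq:Gam} and Lemma \ref{lm:osc} give, for $K\ge1$,
$$
\mP\Big(\sup_{t\le T}|X^\eps_t-X_t|>4K\delta\Big)\le K^{-q}\exp(C_qR)+C_N\big(\exp(-NR)+\theta\big)+C\frac\theta\delta.
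$$
Let $\iota:=(1-\ell)/2$, and choose $K=\theta^{-\iota}$, $q=2/\iota$, $N=C_q$ and $R=C_q^{-1}\log(1/\theta)$. The right side is then $O(\theta/\delta)$. Hence
$$
\mE\Big[1\wedge\sup_{t\le T}|X^\eps_t-X_t|\Big]\lesssim\int_0^1\Big(1\wedge\frac{\theta^{1-\iota}}y\Big)\dif y\lesssim\theta^\ell.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

The integer translates of $\rho_0$ sum to one. So, modulo $\mZ^d$, the process $X=\xi+W$ is stationary and uniformly distributed. All drifts in this section are bounded on bounded time intervals, so \eqref{eq:osc} has a unique strong solution.

Let $d\ge3$, $1\le p_0<p<3$ and $1<\nu<p/p_0$. For small $\eps$ put
$$
r:=(\eps/12)^{1/2},\qquad v:=r^{-\nu},\qquad n:=\lfloor r^{p/d-1}\rfloor.
$$
As $\eps\to0$, we have $n\to\infty$, $nr\to0$ and $vr\to\infty$. Let $D$ be the union of the closed balls of radius $4r$ centred at the points $z\in n^{-1}\mZ^d$. It occupies a fraction of space comparable to $(nr)^d$, that is, to $r^p$. Define a $1$-periodic drift $b_\eps$ by
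$$
b_\eps(t,z+y):=-v\frac y{|y|}\Big(\psi_1(t)\1_{r\le|y|<2r}+\psi_2(t)\1_{2r\le|y|<4r}\Big),\qquad|y|\le4r,
$$
and $b_\eps:=0$ outside $D$, where
$$
(\psi_1,\psi_2):=\begin{cases}(1,1)&\text{on }[0,\frac13)\quad\text{(phase 1)},\\(1,-2)&\text{on }[\frac13,\frac23)\quad\text{(phase 2)},\\(-2,1)&\text{on }[\frac23,1)\quad\text{(phase 3)}.\end{cases}
$$
This is a periodic perturbation, and
\begin{align}\label{eq:small}
\nor\sup_t|b_\eps(t,\cdot)|\nor_{p_0}\lesssim vr^{p/p_0}\to0.
\end{align}

\begin{lemma}\label{lm:trap}
Let $t_0\in[0,\frac18]$ be an integer multiple of $\eps$, and let
$$
\dif Y_t=\1_{t\ge t_0}b_\eps(t/\eps,Y_t)\dif t+\dif W_t,\quad Y_0=\xi.
$$
There is $c_0>0$, independent of $t_0$ and of small $\eps$, such that the following event has probability at least $c_0(1\wedge r^{p-2})$: the process $Y$ stays in one ball of $D$ during $[\frac34,1]$, and $|W_1-W_{3/4}|\ge1$.
\end{lemma}

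\begin{proof}
{\bf(Step 1: reaching a trap)} Let $\tau$ be the first time $t\ge t_0$ with $X_t\in D$. Then $Y=X$ on $[0,\tau]$. The heat kernel summed over $n^{-1}\mZ^d$ is at most $C(s^{-d/2}+n^d)$. As $d\ge3$,
$$
\sup_x\int_0^1\mP(x+W_s\in D)\dif s\lesssim\int_0^1\big(1\wedge(r^ds^{-d/2})+r^p\big)\dif s\lesssim r^2+r^p.
$$
By stationarity, the expected time that $X$ spends in $D$ during $[t_0,t_0+\frac18]$ is comparable to $r^p$. The strong Markov property gives $\mP(\tau\le t_0+\frac18)\gtrsim1\wedge r^{p-2}$. In comparison, $\mP(\tau=t_0)\lesssim r^p$ is negligible.

For $t\ge t_0$, the event $\{t<\tau\le t+\eps/6\}$ says that $X$ visits $D$ during $(t,t+\eps/6]$ but not during $[t_0,t]$. By stationarity, its probability is nonincreasing in $t$. Hence the first sixth of each period carries at least one sixth of the probability that $\tau$ falls in that period. So with probability $\gtrsim1\wedge r^{p-2}$, we have $t_0<\tau\le\frac12$ and $\tau$ lies in the first sixth of a period. We work on this event. Since $2r^2=\eps/6$, phase 1 lasts at least until $\tau+2r^2$.

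{\bf(Step 2: entering the trap)} Let $z$ be the centre of the ball that is hit, and $\varrho_t:=|Y_t-z|$, so that $\varrho_\tau=4r$. After time $\tau$,
$$
\dif\varrho_t=\Big(\frac{d-1}{2\varrho_t}+b_\eps(t/\eps,Y_t)\cdot\frac{Y_t-z}{\varrho_t}\Big)\dif t+\dif B_t
$$
for a scalar Brownian motion $B$. During phase 1, the drift of $\varrho$ is at most $d/r$ while $3r<\varrho<5r$. By scaling, the process $\frac dr(t-\tau)+B_t-B_\tau$ reaches $-r$ before $r$, and before time $\tau+r^2$, with a positive probability that depends only on $d$. In that case $\varrho$ reaches $3r$ at a stopping time $\tau'\le\tau+r^2$.

{\bf(Step 3: staying in the trap)} Consider the event
\begin{align}\label{eq:good}
B_t-B_s\le\frac r2+\frac v4(t-s)\quad\text{for all }\tau'\le s\le t\le\tau'+1.
\end{align}
Choose $\vartheta\in(\frac1{1+\nu},\frac12)$. The right side of \eqref{eq:good} is at least $\frac14r^{1-\vartheta}v^\vartheta(t-s)^\vartheta$, and $r^{1-\vartheta}v^\vartheta\to\infty$. Brownian paths are $\vartheta$-H\"older continuous. So the conditional probability of \eqref{eq:good}, given the past at $\tau'$, tends to one.

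Call the shell $[r,2r)$ attracting when $\psi_1=1$, and the shell $[2r,4r)$ attracting when $\psi_2=1$. On an attracting shell the drift of $\varrho$ is at most $d/r-v\le-v/2$. So, under \eqref{eq:good}, if $\varrho$ stays in attracting shells during $(s,t)$, then
\begin{align}\label{eq:shell}
\varrho_t-\varrho_s\le\frac r2-\frac v4(t-s).
\end{align}
Suppose that $\varrho\le3r$ at a moment when phase 1 still has time at least $r^2$ to run. This holds at $\tau'$. We follow $\varrho$ through one period.
\begin{itemize}
\item In phase 1 both shells attract. By \eqref{eq:shell}, $\varrho$ enters $[0,r]$ within time $10r/v\le r^2$ without exceeding $7r/2$.
\item The inner shell attracts until the end of phase 2. Applying \eqref{eq:shell} to excursions above $r$ gives $\varrho\le3r/2$ until then.
\item In phase 3 the outer shell attracts. Applying \eqref{eq:shell} to excursions above $2r$ gives $\varrho\le5r/2$ throughout this phase.
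\end{itemize}
So the hypothesis holds again at the start of the next period. By induction, $\varrho<4r$ on $[\tau',1]$.

Finally, $\tau'<\frac34$, so $\{|W_1-W_{3/4}|\ge1\}$ has a fixed positive conditional probability given the past at $\tau'$. For small $\eps$, its intersection with \eqref{eq:good} has at least half of that probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
(i) Choose $p\in(p_0,3)$ with $p/2-1<\gamma$, and take $b=b_\eps$ and $t_0=0$. By \eqref{eq:small}, $\sup_t\nor b(t)\nor_{p_0}\le1$ for small $\eps$. Lemma \ref{lm:trap} gives
$$
\mu^\eps_1(D)-\mu_1(D)\ge c_0r^{p-2}-Cr^p\gtrsim\eps^{p/2-1}.
$$
On the event in the lemma, $|X^\eps_1-X^\eps_{3/4}|\le8r$ and $|X_1-X_{3/4}|\ge1$, so $\sup_{t\le1}|X^\eps_t-X_t|\ge\frac14$. Both errors therefore exceed $\eps^\gamma$ for small $\eps$.

(ii) Let $\eps=n^{-2}$, $k:=2\pi n$ and $b(t,x):=\cos(2\pi t)\sin(kx_1)(1,0,\dots,0)$. For $j=1,2$ put $m_j(t):=\int\cos(jkx_1)\mu^\eps_t(\dif x)$. Then $m_j(0)=0$, and It\^o's formula gives
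$$
|m_2'+2k^2m_2|\le2k,\qquad m_1'=-\frac{k^2}2m_1-\frac k2\cos(2\pi n^2t)(1-m_2).
$$
Hence $|m_2|\le1/k$ and
$$
m_1(1)=-\frac k2\int_0^1\exp\Big(-\frac{k^2s}2\Big)\cos(2\pi n^2s)\dif s+O(n^{-2})=-\frac\pi{2(1+\pi^2)n}+O(n^{-2}).
$$
Since $\int\cos(kx_1)\mu_1(\dif x)=0$, we get $\|\mu^\eps_1-\mu_1\|_{var}\ge\frac12|m_1(1)|\ge\frac1{20n}$ for large $n$.

(iii) Choose $p\in(p_0,2)$. Take integers $0=T_0<T_1<\cdots$ and put $\eps_j:=1/T_j$. By \eqref{eq:small}, we can let them grow so fast that
$$
\nor\sup_t|b_{\eps_j}(t,\cdot)|\nor_{p_0}\le2^{-j},\qquad\eps_jT_{j-1}\Big(1+\max_{i<j}\sup|b_{\eps_i}|^2\Big)\to0.
$$
Set $b:=b_{\eps_j}$ on $[T_{j-1},T_j)$ and $H:=\sum_j\sup_t|b_{\eps_j}(t,\cdot)|$. The time integral of $b$ between any two integers vanishes, so the stated bounds hold.

For $\eps=\eps_j$, let $Y$ be as in Lemma \ref{lm:trap} with $t_0=\eps_jT_{j-1}$. On $[0,1)$ the drifts of $X^\eps$ and $Y$ differ only before $t_0$. By Girsanov's theorem and Pinsker's inequality, the total variation distance between their path laws tends to zero. Since $p<2$, the lemma shows that for large $j$,
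$$
\mP\big(X^{\eps_j}_1\in D,\ |X^{\eps_j}_1-X^{\eps_j}_{3/4}|\le8r\big)\ge c_0/2.
$$
As $r\to0$, the increments $X^{\eps_j}_1-X^{\eps_j}_{3/4}$ do not converge in law to $X_1-X_{3/4}$. As $\mu_1(D)\to0$, the marginals at time one do not converge in total variation.
\end{proof}

\begin{remark}\label{rk:dirac}
Let $2<p_0<d$. Choose $\nu\in(1,d/p_0)$ and keep only the trap at $z=0$. Its norm is $O(r^{d/p_0-\nu})$, which tends to zero. By Step 3 above, the solution started at the origin stays within distance $4r$ of it during $[0,1]$, with probability tending to one. So \eqref{eq:main} is false for $\mu_0=\delta_0$.
\end{remark}

\end{document}
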